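\documentclass[11pt,reqno]{amsart}
\usepackage[a4paper,margin=1.08in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,mathtools,microtype,enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\T}{\mathbb T}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\eps}{\varepsilon}
\newcommand{\B}{\mathcal B}
\DeclareMathOperator{\re}{Re}
\title[Continuity criterion for Benjamin--Ono]{A short proof of the
continuity criterion for the periodic Benjamin--Ono equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\begin{abstract}
Consider the periodic Benjamin--Ono equation with a real, mean-zero
datum of bounded variation that has a jump. X.~Chen showed that, at an
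irrational time $t=2\pi\alpha$, the solution is continuous, or
equivalently bounded, exactly when
$\sum_j\log(q_{j+1})/\sqrt{q_j}$ converges, the $q_j$ being the
denominators of the convergents of $\alpha$. We prove this theorem,
including its local assertions, by two short arguments. A Riesz product
built from Gauss sums gives a telescoping inequality for the kernel
$\sum_{n\geq1}e^{i(tn^2+nx)}/n$. One weak compactness argument then
carries unboundedness from the kernel to the nonlinear solution. The
local criterion is obtained under a weaker hypothesis than before, and
the sharp H\"older criterion follows from the same compactness lemma.
\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

This paper concerns real-valued solutions of the Benjamin--Ono equation
\begin{equation}\label{eq:BO}
 \partial_tu=H\partial_x^2u-\partial_x(u^2),\qquad u(0)=u_0,
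\end{equation}
on the circle $\T=\R/2\pi\Z$. The Hilbert transform $H$ multiplies the
$n$th Fourier coefficient by $-i\operatorname{sgn}n$. The problem is
globally well posed in $L^2$ \cite{Molinet}, and indeed in $H^s$ for
$s>-1/2$ \cite{GKT-wp}. Throughout, $u(t)$ is the solution at time $t$.
We put $\alpha=t/(2\pi)$ and call $t$ irrational when $\alpha$ is.

When the datum has a jump, the regularity of a periodic dispersive wave
depends on the arithmetic of $t$. This is the Talbot effect. It was
analyzed for the linear Schr\"odinger equation by Oskolkov
\cite{Oskolkov} and by Kapitanski and Rodnianski \cite{KR}, and for the
cubic equation by Erdo\u{g}an and Tzirakis \cite{ET}. The linear
Benjamin--Ono flow produces logarithmic cusps at rational times
\cite{BOPS}, while it makes BV data continuous at almost all times
\cite{BMP}.

The nonlinear equation is accessible through Tao's gauge transform
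\cite{Tao} and the smoothing theorem of G\'erard, Kappeler, and Topalov
\cite{GKT-smoothing}. On that basis Chen \cite{Chen} determined exactly
the irrational times at which a solution with an initial jump is
continuous. Boulton and Pelloni \cite{BP} have also used the smoothing
theorem, to treat rational times and almost every irrational time. Their
paper does not consider the exact criterion, and we know of no proof of
it other than Chen's. Our purpose is to give a simpler one.

\subsection{Main results}

We write $BV_{r,0}$ for the space of real functions of bounded variation
on $\T$ with zero mean, normed by $\|f\|_{BV}=\|f\|_{L^1}+|Df|(\T)$, and
$[f]_y=f(y+)-f(y-)$ for the jump of $f$ at $y$. Functions that agree
almost everywhere are identified. If $\alpha$ is irrational, with
continued-fraction convergents $p_j/q_j$, put
\[
 \B(\alpha)=\sum_{j\geq0}\frac{\log q_{j+1}}{\sqrt{q_j}}.
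\]
The following result is Theorem~1.1 of \cite{Chen}.

\begin{theorem}[Chen's continuity criterion]\label{main:continuity}
\leavevmode
\begin{enumerate}[label=\textup{(\roman*)}]
\item If $u_0\in BV_{r,0}$ has a nonzero jump and $t$ is irrational, then
\[
 u(t)\in C^0(\T)\iff u(t)\in L^\infty(\T)\iff\B(\alpha)<\infty.
\]
\item If in addition the jump set of $u_0$ is finite and
$\B(\alpha)=\infty$, then $u(t)\notin L^\infty(I)$ for each nonempty
open arc $I$.
\item Some open dense subset $\mathcal V$ of $BV_{r,0}$, consisting of
data with a nonzero jump, has the following property:
$u(t)\notin L^\infty(I)$ whenever $u_0\in\mathcal V$, $t$ is irrational
with $\B(\alpha)=\infty$, and $I$ is a nonempty open arc.
\end{enumerate}
\end{theorem}

We derive all three parts from one local statement. Associate with $u_0$
the finite complex measure
\begin{equation}\label{eq:nu}
 \nu=\frac1\pi D\bigl(u_0e^{-i\partial_x^{-1}u_0}\bigr),
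 \qquad\text{so that}\qquad
 |\nu(\{y\})|=\frac{|[u_0]_y|}{\pi}\quad(y\in\T).
\end{equation}
Here $\partial_x^{-1}$ is the primitive with zero mean. For an
irrational time $t$ and a point $a\in\T$, let
\begin{equation}\label{eq:Phi}
 \Phi_a(x)=\sum_{m\in\Z}\nu(\{a+2mt\})\,e^{i(m(x-a)-tm^2)}.
\end{equation}
The points $a+2mt$ are distinct in $\T$, so the series converges
absolutely.

\begin{theorem}[A local criterion]\label{main:local}
Let $u_0\in BV_{r,0}$, let $t$ be irrational, and let $I\subset\T$ be an
open set on which some $\Phi_a$ does not vanish identically. Then
\[
 u(t)\in C^0(\T)\iff u(t)\in L^\infty(I)\iff\B(\alpha)<\infty.
\]
\end{theorem}

The functions $\Phi_a$ occur in \cite[Section~6.2]{Chen}, where the same
hypothesis is used for H\"older and Besov regularity. For boundedness on
an arc, \cite[Section~4]{Chen} asks for more: an orbit $a+2t\Z$ must
carry a finite nonempty set of jumps, or one jump that exceeds the sum
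of the others by a large factor.

With little extra work, our method also recovers Chen's H\"older
criterion. That result plays no part in the proof of
Theorem~\ref{main:continuity}.

\begin{theorem}[H\"older regularity]\label{main:holder}
In the situation of Theorem~\ref{main:local}, let $0<\gamma\leq1/2$. Then
\[
 u(t)\in C^\gamma(\T)\iff u(t)\in C^\gamma_{\mathrm{loc}}(I)
 \iff\sup_j\frac{q_{j+1}}{q_j^{1/\gamma-1}}<\infty.
\]
\end{theorem}

The further results of \cite{Chen}, on Besov spaces, graph dimension,
and rational times, are not treated here.

\subsection{The argument and its relation to earlier work}

Like \cite{Chen}, we take the smoothing theorem of \cite{GKT-smoothing}
as the only input about the equation. It expresses $u(t)$, modulo $H^1$,
as $\re(b\,(F*\nu))$, where $b$ is a unimodular function and
\begin{equation}\label{eq:F}
 F(x)=\sum_{n\geq1}\frac{e^{i(tn^2+nx)}}n\in L^2(\T).
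\end{equation}
Pointwise convergence of this series has been studied by Rivoal and
Seuret \cite{RS} and, at $x=0$, by Chamizo, C\'ordoba, and Ubis
\cite{CCU}. Continuity of $F$ when $\B(\alpha)<\infty$ is a routine
consequence of Weyl differencing. The converse has two steps, and both
are done differently here.

The first is to show that $F$ is unbounded when $\B(\alpha)=\infty$.
Chen locates a point of divergence. This involves a selection of
convergents, the distribution of Gauss phases in short intervals, an
expansion of $F$ near rational points, and a nested sequence of
intervals. We test $F$ against probability densities instead.
Multiplying a density by an explicit positive measure on the $q_j$-point
grid, and smoothing, increases its pairing with $\re F$ by a fixed
multiple of the $j$th term of $\B(\alpha)$, up to a summable error. Only
complete Gauss sums are needed. This is an adaptation of the Riesz
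product proof of Sidon's theorem on lacunary series
\cite[Chapters~V and~VI]{Zygmund}. For versions of Sidon's inequality
with blocks of frequencies, due to Kashin, Temlyakov, and others, see
\cite{Radomskii}.

The second step passes from $F$ to $u(t)$. Here we keep a central idea
of Chen: translation by $2t$ multiplies $F$ by a character, modulo a
continuous function, and an average over such translations detects the
atoms of $\nu$ while removing the conjugate term of the real part. In
\cite{Chen} the average is finite. Its error is controlled by matching
upper and lower growth bounds for the partial sums of $F$ and by a
stability lemma, and the argument is run three times: globally, for
finite orbits, and for dominant atoms. We divide a regularization of $F$
by its own supremum and take a weak limit around a maximum point. The
errors vanish in the limit, so no growth bounds are required, and a
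single average covers all three cases.

Finally, the set $\mathcal V$ is built by Chen's device of inserting
jumps at generic points, with one inserted jump in place of two. No
result of \cite{Chen} is assumed below.

\subsection{Organization}

The representation of $u(t)$ is recorded in Section~\ref{sec:gauge}.
Section~\ref{sec:kernel} deals with the kernel $F$, and
Section~\ref{sec:continuity} proves Theorems~\ref{main:local}
and~\ref{main:continuity}. Theorem~\ref{main:holder} is proved in
Section~\ref{sec:holder}.

\section{Notation and the gauge representation}\label{sec:gauge}

\subsection{Conventions}
For functions, Fourier coefficients, $L^p$ norms, and the inner product
$\langle f,g\rangle$ are taken with respect to $dx/(2\pi)$. For a finite
measure $\mu$ we set $\widehat\mu(n)=\int e^{-iny}\,d\mu(y)$ and
$(f*\mu)(x)=\int f(x-y)\,d\mu(y)$. We abbreviate $e(s)=e^{2\pi is}$, and
$\|s\|$ is the distance from $s\in\R$ to $\Z$. Recall that $H^1(\T)$ is
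an algebra contained in $C^{1/2}(\T)$, and that its elements have
absolutely convergent Fourier series.

From now on $t=2\pi\alpha$ is irrational. The convergents satisfy
\begin{equation}\label{eq:cf}
 q_0=1,\qquad \gcd(p_j,q_j)=1,\qquad
 \Bigl|\alpha-\frac{p_j}{q_j}\Bigr|<\frac1{q_jq_{j+1}}\leq\frac1{q_j^2},
 \qquad q_{j+2}\geq2q_j.
\end{equation}
In particular, $\sum_jq_j^{-\eps}<\infty$ for every $\eps>0$.

\subsection{The smoothing theorem}
Let $\Pi$ be the projection onto nonnegative frequencies.

\begin{theorem}[{G\'erard--Kappeler--Topalov
\cite[Theorem~1.1]{GKT-smoothing}}]\label{thm:GKT}
Let $u_0\in H^s(\T)$ be real with zero mean, where $0\leq s<1/2$. Put
$w_0=\partial_x\Pi e^{-i\partial_x^{-1}u_0}$ and
\[
 w_L(t,x)=\sum_{n\geq1}e^{it(n^2-\|u_0\|_2^2)}\,\widehat w_0(n)e^{inx}.
\]
Then, at every time,
$u(t)-2\re\bigl(ie^{i\partial_x^{-1}u(t)}w_L(t)\bigr)\in H^{3s}(\T)$.
\end{theorem}

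Let $u_0\in BV_{r,0}$. Its Fourier coefficients are $O(1/|n|)$, so the
theorem applies with $s=1/3$. The function
$f_0=u_0e^{-i\partial_x^{-1}u_0}$ has bounded variation, and its jumps
have the same moduli as those of $u_0$, because the exponential is
Lipschitz and unimodular. This justifies \eqref{eq:nu}. Since
$w_0=-i\Pi f_0$ and $\pi\widehat\nu(n)=2\pi in\widehat f_0(n)$, we have
$2\widehat w_0(n)=-\widehat\nu(n)/n$ for $n\geq1$. Therefore
\begin{equation}\label{eq:rep}
 u(t)=\re\bigl(b\,(F*\nu)\bigr)+r,\qquad b,r\in H^1(\T),\qquad |b|=1,
\end{equation}
with $b=-i\exp\bigl(i\partial_x^{-1}u(t)-it\|u_0\|_2^2\bigr)$. The
function $b$ lies in $H^1$ because $u(t)\in L^2$.

\section{The quadratic kernel}\label{sec:kernel}

This section is devoted to the following criterion, which is also due to
Chen \cite[Section~3.2]{Chen}.

\begin{proposition}\label{prop:kernel}
The conditions $F\in C^0(\T)$, $F\in L^\infty(\T)$, and
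$\B(\alpha)<\infty$ are equivalent.
\end{proposition}

\subsection{The upper bound}
Fix a smooth function $\varphi\geq0$, supported in $[1/2,2]$, such that
$\sum_{k\geq0}\varphi(2^{-k}s)=1$ for $s\geq1$. For real $N\geq1$ let
\[
 F_N(x)=\sum_{n\geq1}\varphi(n/N)\frac{e^{i(tn^2+nx)}}n.
\]
The next estimate is classical; compare \cite{FJK,KR}. For a smooth
cutoff its proof takes only a few lines.

\begin{lemma}\label{lem:weyl}
Uniformly in $j\geq0$ and $N\geq1$, we have
$\|F_N\|_\infty\lesssim q_j^{-1/2}+q_j^{1/2}/N$.
\end{lemma}

\begin{proof}
Put $q=q_j$ and $\psi(s)=\varphi(s)/s$. Expand the square, and sum by
parts twice in the inner sum:
\[
 N^2|F_N(x)|^2
 \leq\sum_{|h|\leq2N}\Bigl|\sum_n\psi\Bigl(\frac{n+h}N\Bigr)
       \psi\Bigl(\frac nN\Bigr)e(2h\alpha n)\Bigr|
 \lesssim\sum_{|l|\leq4N}\frac N{(1+N\|l\alpha\|)^2}.
\]
If $0<l\leq q/2$, then $\|l\alpha\|\geq1/q-l/q^2\geq1/(2q)$. So when $l$
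runs through an interval of length $q/2$, the points $l\alpha$ are
$1/(2q)$-separated modulo one and contribute $O(N(1+q/N))$. The range of
$l$ is covered by $O(1+N/q)$ such intervals. Hence
$|F_N|^2\lesssim N^{-1}(1+q/N)(1+N/q)=(q^{-1/2}+q^{1/2}/N)^2$.
\end{proof}

\subsection{A Riesz product of Gauss sums}
For integers $A$, $B$, and $q\geq1$, we have the standard bound
\begin{equation}\label{eq:gauss}
 \Bigl|\sum_{n\bmod q}e\Bigl(\frac{An^2+Bn}q\Bigr)\Bigr|^2
 \leq\sum_{h\bmod q}\Bigl|\sum_{n\bmod q}e\Bigl(\frac{2Ahn}q\Bigr)\Bigr|
 =q\gcd(2A,q).
\end{equation}
Let $\mathcal P_j$ be the set of nonnegative trigonometric polynomials
with mean one and degree at most $q_j^{1/4}$, and define
\[
 \Lambda_j=\sup_{P\in\mathcal P_j}\re\langle F,P\rangle.
\]
The sequence $\Lambda_j$ is nondecreasing, and
$0\leq\Lambda_j\leq\|F\|_\infty$.

\begin{lemma}[The gain from one convergent]\label{lem:step}
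Suppose that $F\in L^\infty(\T)$. There is a constant $C$ such that, for
all large $j$,
\begin{equation}\label{eq:step}
 \Lambda_{j+1}-\Lambda_j\geq
 \frac{\log q_{j+1}}{12\sqrt{q_j}}-C\,\frac{\log q_j}{q_j^{1/4}}.
\end{equation}
\end{lemma}

\begin{proof}
Write $p/q=p_j/q_j$ and $N=\lfloor q_{j+1}^{1/4}\rfloor$. If $N<q$, then
$\log q_{j+1}<4\log q$, and the right side of \eqref{eq:step} is
negative once $C\geq1$. So assume $N\geq q$, and fix
$P\in\mathcal P_j$. Note that $\widehat P(0)=1$, that
$|\widehat P(m)|\leq1$, and that $\widehat P(m)\neq0$ only for
$|m|\leq q^{1/4}<q/2$. The implied constants below are independent of
$j$ and $P$.

\emph{The new density.} Consider the real, $q$-periodic sequence
\[
 \rho(n)=\mathbf 1_{q\mid n}+\frac1{\sqrt{2q}}\cos\frac{2\pi pn^2}q.
\]
Its first term will preserve the low frequencies of $P$, and its second
will resonate with the high frequencies of $F$. We have
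$\rho=\widehat\sigma$, where $\sigma$ is the measure that gives the
point $2\pi\ell/q$, $0\leq\ell<q$, the mass
\[
 \frac1q\sum_{n\bmod q}\rho(n)e\Bigl(\frac{\ell n}q\Bigr)
 =\frac1q\Bigl(1+\frac1{\sqrt{2q}}\re\sum_{n\bmod q}
      e\Bigl(\frac{pn^2+\ell n}q\Bigr)\Bigr).
\]
These masses are nonnegative by \eqref{eq:gauss}. Thus $\tau=P\sigma$ is
a nonnegative measure. Its coefficients
$\widehat\tau(n)=\sum_m\widehat P(m)\rho(n-m)$ are $q$-periodic and
satisfy
\begin{equation}\label{eq:tau}
 \widehat\tau(n)=\widehat P(n)+O(q^{-1/4})\quad\text{for }|n|\leq q/2,
 \qquad\text{hence}\qquad
 \sum_{n\bmod q}|\widehat\tau(n)|\lesssim q^{3/4}.
\end{equation}
The Fej\'er mean $Q(x)=\sum_{|n|<N}(1-|n|/N)\widehat\tau(n)e^{inx}$ is
nonnegative, with mean $\widehat\tau(0)=1+O(q^{-1/4})$. So
$Q/\widehat\tau(0)\in\mathcal P_{j+1}$. As
$\Lambda_{j+1}\leq\|F\|_\infty$, this gives
\begin{equation}\label{eq:Qupper}
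 \re\langle F,Q\rangle\leq\Lambda_{j+1}+O(q^{-1/4}).
\end{equation}
We now evaluate
\[
 \langle F,Q\rangle=\sum_{n=1}^N\Bigl(\frac1n-\frac1N\Bigr)
       e(\alpha n^2)\overline{\widehat\tau(n)}.
\]

\emph{Low frequencies.} By \eqref{eq:tau} and $N\geq q$, the terms with
$n\leq q/2$ add up to
\[
 \langle F,P\rangle+O(q^{-1/4}\log q).
\]

\emph{High frequencies.} In the remaining terms replace $\alpha$ by
$p/q$. Since $\widehat\tau$ is bounded, \eqref{eq:cf} shows that the
error is $O(N^2/(qq_{j+1}))=O(1/q)$. The sequence
$s_n=e(pn^2/q)\overline{\widehat\tau(n)}$ is $q$-periodic; let $\mu$ be
its mean. By \eqref{eq:tau}, $\mu=O(q^{-1/4})$, and the sum of $s_n-\mu$
over any interval is $O(q^{3/4})$. On $q/2<n\leq N$ the weights
$1/n-1/N$ decrease, lie in $[0,2/q]$, and have sum $\log(N/q)+O(1)$.
Summation by parts shows that these terms add up to
\[
 \mu\log(N/q)+O(q^{-1/4}).
\]

\emph{The mean.} We have $\mu=\sum_m\overline{\widehat P(m)}\mu_m$, where
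\begin{align*}
 \mu_m&=\frac1q\sum_{n\bmod q}e\Bigl(\frac{p(n+m)^2}q\Bigr)\rho(n)\\
 &=\frac{e(pm^2/q)}q\biggl(1
   +\frac1{\sqrt{8q}}\sum_{n\bmod q}e\Bigl(\frac{2pmn}q\Bigr)
   +\frac1{\sqrt{8q}}\sum_{n\bmod q}e\Bigl(\frac{2pn^2+2pmn}q\Bigr)\biggr).
\end{align*}
As $|2m|<q$, the first sum in the last line is $q$ for $m=0$ and zero
otherwise. The second has modulus at most $2\sqrt q$, by
\eqref{eq:gauss}. Consequently $\mu=(8q)^{-1/2}+O(q^{-3/4})$, and
$\re\mu\geq1/(3\sqrt q)$ for large $j$.

Together with \eqref{eq:Qupper}, these evaluations yield
\[
 \Lambda_{j+1}\geq\re\langle F,P\rangle+\frac{\log(N/q)}{3\sqrt q}
       -O(q^{-1/4}\log q).
\]
Take the supremum over $P$ and use $\log N\geq\frac14\log q_{j+1}-1$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:kernel}]
If $F$ is bounded, sum \eqref{eq:step} over $j$. The left side
telescopes to at most $\|F\|_\infty$, and
$\sum_jq_j^{-1/4}\log q_j<\infty$. Hence $\B(\alpha)<\infty$.

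Conversely, let $\B(\alpha)<\infty$. The interval $[q_j,q_{j+1})$
contains at most $1+\log_2q_{j+1}$ powers of two, and for each such $N$
Lemma~\ref{lem:weyl} gives $\|F_N\|_\infty\lesssim q_j^{-1/2}$. So the
series $F=\sum_{k\geq0}F_{2^k}$ converges uniformly, and $F$ is
continuous. Finally, a continuous function on $\T$ is bounded.
\end{proof}

\section{Continuity at irrational times}\label{sec:continuity}

\subsection{Translations and a compactness lemma}
For $k\in\Z$ put $\omega_k(x)=e^{-i(kx+tk^2)}$. Completing the square
gives
\[
 \overline{\omega_k(x)}\,F(x+2kt)=\sum_{n>k}\frac{e^{i(tn^2+nx)}}{n-k}.
\]
The Fourier coefficients of this function differ from those of $F$ by
$O_k((1+|n|)^{-2})$. We obtain Chen's translation identity
\cite[Section~4.2]{Chen} in the form
\begin{equation}\label{eq:shift}
 F(\cdot+2kt)-\omega_kF\in H^1(\T).
\end{equation}
The next lemma applies to any normalized sequence that satisfies this
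identity asymptotically.

\begin{lemma}[Compactness]\label{lem:compact}
Let $\nu$ be a finite complex measure on $\T$, let $b\in H^1(\T)$ with
$|b|=1$, and let $I\subset\T$ be open. Suppose that $G_j\in C^0(\T)$
satisfy $\|G_j\|_\infty=1$ and, as $j\to\infty$,
\begin{enumerate}[label=\textup{(\alph*)}]
\item $G_j(\cdot+2kt)-\omega_kG_j\to0$ uniformly on $\T$, for each
$k\in\Z$;
\item $\re\bigl(b\,(G_j*\nu)\bigr)\to0$ uniformly on compact subsets
of $I$.
\end{enumerate}
Then every function $\Phi_a$ defined by \eqref{eq:Phi} vanishes on $I$.
\end{lemma}

\begin{proof}
Fix $a\in\T$. Choose $z_j$ with $|G_j(z_j-a)|=1$, and set
$g_j(y)=G_j(z_j-y)$. After passing to a subsequence,
\[
 z_j\to z,\qquad g_j(a)\to\zeta\ \text{ with }|\zeta|=1,\qquad
 g_j\rightharpoonup g\ \text{ weakly in }L^2(|\nu|).
\]
Let $\lambda=g\nu$. Then $\int fg_j\,d\nu\to\int f\,d\lambda$ for every
bounded Borel function $f$. By (a),
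$g_j(a+2mt)\to\zeta\,\omega_{-m}(z-a)$. Taking for $f$ the indicator of
the point $a+2mt$, we find
\begin{equation}\label{eq:atoms}
 \lambda(\{a+2mt\})=\zeta e^{i(m(z-a)-tm^2)}\nu(\{a+2mt\})
 =\zeta e^{imz}\,\widehat\Phi_a(m).
\end{equation}

Next put $x_k=z+2kt$ and $c_k=\int e^{iky}\,d\lambda(y)$. Using (a) and
$\omega_k(z_j-y)=\omega_k(z_j)e^{iky}$, we get, for each fixed $k$,
\[
 (G_j*\nu)(z_j+2kt)=\omega_k(z_j)\int e^{iky}g_j(y)\,d\nu(y)+o(1)
 \longrightarrow\omega_k(z)c_k.
\]
If $x_k\in I$, then (b) says that $b(x_k)\omega_k(z)c_k$ is purely
imaginary, that is,
$c_k=-\overline{b(x_k)}^{\,2}\,\overline{\omega_k(z)}^{\,2}\,
\overline{c_k}$. Hence, for any $\chi\in C_c^\infty(I)$ and all $k\in\Z$,
\begin{equation}\label{eq:exact}
 \chi(x_k)\,e^{-ika}c_k
 =-(\chi\overline b^{\,2})(x_k)\,e^{2itk^2+ik(2z-a)}\,\overline{c_k}.
\end{equation}

We average this identity over $1\leq k\leq K$ and let $K\to\infty$. Both
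$\chi$ and $\chi\overline b^{\,2}$ lie in $H^1$, so they have absolutely
convergent Fourier series. On expanding $\chi\overline b^{\,2}$ and
writing $\overline{c_k}$ as an integral, the right side of
\eqref{eq:exact} becomes an absolutely convergent superposition of
sequences $k\mapsto e^{2itk^2+ik\theta}$, $\theta\in\R$. Since $2\alpha$
is irrational, Weyl's theorem \cite{Weyl} says that the averages of each
such sequence tend to zero. By dominated convergence, so do the averages
of the right side. The left side equals
\[
 \sum_m\widehat\chi(-m)e^{-imz}\int e^{ik(y-a-2mt)}\,d\lambda(y),
\]
and the averages of $e^{ik\theta}$ tend to one if $\theta=0$ in $\T$ and
to zero otherwise. Dominated convergence and \eqref{eq:atoms} now give
\[
 0=\sum_m\widehat\chi(-m)e^{-imz}\lambda(\{a+2mt\})
  =\zeta\sum_m\widehat\chi(-m)\widehat\Phi_a(m)
  =\frac\zeta{2\pi}\int_\T\chi\,\Phi_a\,dx.
\]
As $\chi$ is arbitrary and $\Phi_a$ is continuous, $\Phi_a=0$ on $I$.
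\end{proof}

\subsection{The local criterion}

\begin{proof}[Proof of Theorem~\ref{main:local}]
If $\B(\alpha)<\infty$, then $F$ is continuous, and so is $u(t)$ by
\eqref{eq:rep}. Continuity implies boundedness on $I$. By
Proposition~\ref{prop:kernel}, it remains to exclude the possibility
that $u(t)\in L^\infty(I)$ while $F\notin L^\infty(\T)$.

For $0<h<1$ let $A_hf(x)=h^{-1}\int_x^{x+h}f(y)\,dy$. This operator maps
$L^2$ into $C^0$ and commutes with translations, with convolution by
$\nu$, and with taking real parts. For $g\in C^{1/2}$ and $f\in L^2$,
the Cauchy--Schwarz inequality gives
\[
 |A_h(gf)(x)-g(x)A_hf(x)|
 \leq\|g\|_{C^{1/2}}\,h^{-1/2}\int_x^{x+h}|f|\,dy
 \lesssim\|g\|_{C^{1/2}}\|f\|_2.
\]
Applying $A_h$ to \eqref{eq:shift} and \eqref{eq:rep}, we therefore
obtain, uniformly on $\T$ and in $h$,
\begin{equation}\label{eq:smoothed}
\begin{aligned}
 A_hF(\cdot+2kt)-\omega_kA_hF&=O_k(1),\\
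 \re\bigl(b\,(A_hF*\nu)\bigr)&=A_hu(t)+O(1).
\end{aligned}
\end{equation}
Let $h_j\to0$. Since $A_{h_j}F\to F$ almost everywhere and
$F\notin L^\infty$, we have $\|A_{h_j}F\|_\infty\to\infty$. On the other
hand, $A_{h_j}u(t)$ stays bounded on compact subsets of $I$. By
\eqref{eq:smoothed}, the functions $G_j=A_{h_j}F/\|A_{h_j}F\|_\infty$
satisfy (a) and (b) of Lemma~\ref{lem:compact}. So every $\Phi_a$
vanishes on $I$, contrary to the hypothesis.
\end{proof}

\subsection{Three classes of data}

\begin{proof}[Proof of Theorem~\ref{main:continuity}]
(i) If $u_0$ jumps at $a$, then $\widehat\Phi_a(0)=\nu(\{a\})\neq0$.
Apply Theorem~\ref{main:local} with $I=\T$.

(ii) If there are finitely many jumps, this $\Phi_a$ is a nonzero
trigonometric polynomial. It cannot vanish on an arc, so
Theorem~\ref{main:local} applies to every nonempty open arc.

(iii) For $f\in BV_{r,0}$ define
\[
 \kappa(f)=\inf_{t\text{ irrational}}\ \sup_{a\in\T}\
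 \Bigl(|[f]_a|-\sum_{m\neq0}|[f]_{a+2mt}|\Bigr),
 \qquad \mathcal V=\{f:\kappa(f)>0\}.
\]
Every member of $\mathcal V$ has a nonzero jump. If $u_0\in\mathcal V$
and $t$ is irrational, then by \eqref{eq:nu} there is an $a$ for which
the term $m=0$ in \eqref{eq:Phi} exceeds in modulus the sum of the
moduli of all other terms. This $\Phi_a$ has no zeros, so
Theorem~\ref{main:local} again applies to every nonempty open arc. The
set $\mathcal V$ is open, because
$|\kappa(f)-\kappa(g)|\leq\sum_y|[f-g]_y|\leq\|f-g\|_{BV}$.

To prove density, let $f\in BV_{r,0}$ have jump set $J$. The subgroup of
$\T$ generated by $J$ is countable. So we can choose $a\in\T$ such that
no multiple $na$, $n\geq1$, belongs to it. Then $a\notin J$, and for
every $t$ the orbit $a+2t\Z$ meets $J$ at most once. Indeed, if
$y=a+2mt$ and $y'=a+2m't$ both lie in $J$, then $(m'-m)a=m'y-my'$, which
forces $m=m'$.

Let $\eps>0$ differ from all the numbers $|[f]_y|$. These numbers are
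summable, so $\eta=\inf_{y\in\T}\bigl|\eps-|[f]_y|\bigr|$ is positive.
Let $v\in BV_{r,0}$ be the sawtooth function with
$Dv=\delta_a-dx/(2\pi)$. For every $t$, the function $f+\eps v$ has on
the orbit $a+2t\Z$ a jump $\eps\geq\eta$ at $a$ and at most one other
jump, whose modulus differs from $\eps$ by at least $\eta$. Taking the
location of the largest of these jumps as base point shows that
$\kappa(f+\eps v)\geq\eta>0$. Since $\eps$ can be arbitrarily small,
$\mathcal V$ is dense.
\end{proof}

\section{Sharp H\"older regularity}\label{sec:holder}

Fix $0<\gamma\leq1/2$. Once more we begin with the kernel.

\begin{lemma}\label{lem:holder}
We have $F\in C^\gamma(\T)$ if and only if
$q_{j+1}\lesssim q_j^{1/\gamma-1}$ uniformly in $j$.
\end{lemma}

\begin{proof}
By the Littlewood--Paley description of H\"older spaces, $F\in C^\gamma$
if and only if $\|F_N\|_\infty\lesssim N^{-\gamma}$ for all $N\geq1$.
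Assume the bound on the denominators. Given $N$, choose $j$ with
$q_j\leq N^{2-2\gamma}<q_{j+1}$. Then $q_j\gtrsim N^{2\gamma}$, and
Lemma~\ref{lem:weyl} gives $\|F_N\|_\infty\lesssim N^{-\gamma}$.

Conversely, let $F\in C^\gamma$. For large $j$ take $p/q=p_j/q_j$ and
$N=\frac16\sqrt{q_jq_{j+1}}$. Expand
$e(-pn^2/q)=\sum_{\ell\bmod q}d_\ell\,e(\ell n/q)$. Parseval's identity
gives $\sum|d_\ell|^2=1$, so $\sum|d_\ell|\leq\sqrt q$. Moreover
\[
 \sum_{\ell\bmod q}d_\ell F_N(2\pi\ell/q)
 =\sum_{n\geq1}\frac{\varphi(n/N)}n\,e\bigl((\alpha-p/q)n^2\bigr).
\]
For $n\leq2N$ we have $2\pi|\alpha-p/q|n^2<1$, so the real part of the
right side is bounded below by a positive constant. Thus
$1\lesssim q_j^{1/2}\|F_N\|_\infty
\lesssim q_j^{1/2}(q_jq_{j+1})^{-\gamma/2}$, which is the required bound.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main:holder}]
If $F\in C^\gamma$, then $u(t)\in C^\gamma(\T)$ by \eqref{eq:rep}. In
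view of Lemma~\ref{lem:holder}, we need only show that
$u(t)\in C^\gamma_{\mathrm{loc}}(I)$ implies $F\in C^\gamma$. Such a
solution is bounded near a point where some $\Phi_a$ is nonzero. So $F$
is continuous, by Theorem~\ref{main:local} and
Proposition~\ref{prop:kernel}.

For $0<h<1$ let $\nabla_hf=h^{-\gamma}(f(\cdot+h)-f)$. If $g\in C^{1/2}$
and $f\in C^0$, then $\nabla_hg$ and
$\nabla_h(gf)-g\nabla_hf=f(\cdot+h)\nabla_hg$ are bounded uniformly in
$h$. Hence \eqref{eq:smoothed} holds with $\nabla_h$ in place of $A_h$.
If $F\notin C^\gamma$, then $\|\nabla_{h_j}F\|_\infty\to\infty$ for some
$h_j\to0$, whereas $\nabla_{h_j}u(t)$ stays bounded on compact subsets
of $I$. Lemma~\ref{lem:compact}, applied to
$G_j=\nabla_{h_j}F/\|\nabla_{h_j}F\|_\infty$, then makes every $\Phi_a$
vanish on $I$, a contradiction.
\end{proof}

\end{document}
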